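# Exact Minimax Rates for Quantile Trend Filtering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madrid Padilla and Chatterjee bounded the Huber loss of quantile trend filtering assuming only that each distribution function grows linearly near the target quantile. We determine the minimax rate in their model up to constants, for every order, every total variation radius, and failure probabilities down to exponentially small ones. It is the Gaussian rate plus a term caused by runs of outliers, and both the constrained and the penalized estimator attain it. We also determine the minimax rate in squared error. Quantile trend filtering attains it up to an explicit radius. Past that radius there is a polynomial range in which every tuning fails, whereas a clipped fit is optimal at all radii. For discrete splines we prove fast rates of every order, with an additive and unimprovable dependence on the total variation.

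**Keywords:** Total variation, quantile regression, minimax rate, heavy tails.

## 1 Introduction

### 1.1 Introduction

Let $y\in\mathbb R^n$ have independent coordinates with distribution functions $F_i$, and let $\theta^*$ be its vector of $\tau$-quantiles. Fix $r\ge1$ and let $D=D^{(r)}$ be the $r$th difference matrix. Write $w(\theta)=\|D\theta\|_1$ and $\mathrm{TV}^{(r)}(\theta)=n^{r-1}w(\theta)$. With $\rho_\tau(u)=\max\{\tau u,(\tau-1)u\}$ and $Q(\theta)=\sum_i\rho_\tau(y_i-\theta_i)$, the constrained and penalized quantile trend filtering estimators (CQTF and PQTF) are
$$\hat\theta_V\in\arg\min_{\mathrm{TV}^{(r)}(\theta)\le V}Q(\theta),\qquad \hat\theta_\lambda\in\arg\min_\theta\{Q(\theta)+\lambda w(\theta)\}.$$
All statements below apply to every minimizer.

Madrid Padilla and Chatterjee (2022), henceforth MC, proved risk bounds for these estimators without moment assumptions. (Our $\lambda$ is $n^{r-1}$ times theirs.) Their main bound exceeds the Gaussian rate by a factor that grows with $V$. They asked whether such bounds hold in squared error, with high probability, in expectation, and for a growing number of quantile levels. This paper finds the correct dependence on $V$ and answers these questions.

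### 1.2 Notation

Let $h(u)=\min\{|u|,u^2\}$. The Huber-type loss is $\Delta^2(v)=\sum_ih(v_i)$ and the squared loss is $\|v\|^2$. We do not divide losses by $n$. Put $V^*=\mathrm{TV}^{(r)}(\theta^*)$, $W=V/n^{r-1}$ and $W^*=w(\theta^*)$. The failure probability is $e^{-x}$ with $x\ge1$, and
$$k=x+\log n,\qquad \gamma=\frac2{2r+1},\qquad N(\lambda)=n\lambda^{-2/(2r-1)},$$
$$\Phi(W)=n(W/n)^\gamma=(nV^2)^{1/(2r+1)},\qquad \Psi(W)=\Phi(W)+Wk^r.$$
Thus $\Phi(W)$ is the usual Gaussian rate.

The letters $C$ and $c$ denote sufficiently large and small positive constants, and $a\lesssim b$ means $a\le Cb$. Unless stated otherwise, constants depend only on $r$ and on $c_0$ from Section 2.1. **Throughout we assume $k\le cn$.**

### 1.3 Summary of Our Results

Theorem 1 of MC states that, for $V\ge V^*$,
$$\Delta^2(\hat\theta_V-\theta^*)=O_{\rm pr}\{\Phi(W)+Wn^{(2r-1)/(2r+1)}\}.$$
We replace the power of $n$ in the second term by $(\log n)^r$, and show that no estimator does better. More precisely, the minimax rates at failure probability $e^{-x}$ are
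$$x+\Phi(W)+Wk^r\quad\text{in Huber loss},\qquad x+\Phi(W)+W^2k^{2r-1}\quad\text{in squared loss}.$$
Both CQTF and PQTF attain the first rate. In squared loss they attain the Gaussian rate only while
$$\kappa:=W\Phi(W)^{r-1}\lesssim1,\qquad\text{that is,}\qquad V\lesssim n^{2r(r-1)/(4r-1)}.$$
For example, take $r=1$, $\tau=1/2$, $x=1$ and $1\le V\le n^{0.49}$. The worst-case squared errors then have the following exact orders.

| Estimator | Squared error |
|---|---|
| CQTF with radius $V$ | $n^{1/3}V^{5/3}$ |
| CQTF or PQTF with the best tuning | $n^{1/3}V^{4/3}$ |
| Clipped fit (minimax) | $n^{1/3}V^{2/3}+V^2\log n$ |

Theorems 1–4 below strengthen Theorems 1–4 of MC, in the same order.

### 1.4 Some Related Literature

For least squares, slow rates are due to Mammen and van de Geer (1997) and Tibshirani (2014). Fast rates were proved by Guntuboyina et al. (2020) for the constrained estimator, and by Ortelli and van de Geer (2021) for the penalized estimator with $r\le4$.

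Among quantile results after MC, Zhang and Chatterjee (2023) proved elementwise bounds for $r=1$ and piecewise constant signals, which sharpen MC's global bound in that case. Ghoshal and Chatterjee (2026) obtained a pointwise formula and local rates, also for $r=1$. Zhang, Ritscher and Madrid Padilla (2023) treated additive models of every order, with an extra factor $\max\{1,V^{(2r-1)/(2r+1)}\}$ in Huber loss. Madrid Padilla and Chatterjee (2024) studied a different estimator, quantile dyadic CART. To our knowledge the outlier terms above, and the failure in squared loss, are new.

We borrow several ideas:

- Approximation on adaptive dyadic partitions goes back to Birman and Solomjak (1967), and was used for these classes by Chatterjee and Goswami (2021).
- The lower bound on the population loss is MC's.
- The vector $q$ in Appendix C is an interpolating vector in the sense of Ortelli and van de Geer.
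- Appendix D combines Ingster's mixture method with contamination as in Chen, Gao and Ren (2018).
- Appendix E adapts the cutoff argument of elliptic regularity theory.

## 2 Main Results

### 2.1 Assumption

**Assumption A.** There are $\underline f,L>0$ such that, for all $i$ and $0<u\le L$,
$$F_i(\theta_i^*+u)\ge\tau+\underline fu,\qquad F_i(\theta_i^*-u)\le\tau-\underline fu.$$

This is MC's assumption when $F_i(\theta^*_i)=\tau$. It is in force throughout, and we set $c_0=\underline f\min\{1,L\}/2$.

Appendix A defines an event $\Omega_x$ of probability at least $1-e^{-x}/2$. It does not depend on $\tau$, $V$ or $\lambda$.

### 2.2 Results for the CQTF Estimator

**Theorem 1.** On $\Omega_x$, for every $V\ge V^*$,
$$\Delta^2(\hat\theta_V-\theta^*)\lesssim x+\Phi(W)+Wk^r.$$

**Remark 1.** For fixed $x$ and $V\ge n^{-1/2}$, the Gaussian rate therefore holds up to $W=n/(\log n)^{r(2r+1)/(2r-1)}$. MC's statement gives it up to $W=1$. The proof in their arXiv version uses a sup-norm bound that is too small by a factor $n^{r-1}$, as the vector $V(i/n)^r$ shows. We do not use that bound.

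Let $j_1<\dots<j_s$ be the *knots* of $\theta^*$, the indices where $D\theta^*$ is nonzero, and let $\sigma_l$ be their signs. Put $j_0=0$, $j_{s+1}=n-r+1$ and $\sigma_0=\sigma_{s+1}=0$. We say that $\theta^*$ has *spacing* $m\in[1,n]$ if $j_{l+1}-j_l\ge m$ whenever $\sigma_l\ne\sigma_{l+1}$. Set
$$S=(s+1)\log\frac{en}{s+1}+\frac nm.$$
The usual minimum length condition is $m\asymp n/(s+1)$.

**Theorem 2.** Let $\theta^*$ have spacing $m$, with $m^{r-1/2}\ge Ck^r$. With probability at least $1-e^{-x}$, for every $V\ge V^*$,
$$\Delta^2(\hat\theta_V-\theta^*)\lesssim S+x+W^*x^r+\Psi(W-W^*).$$

**Remark 2.** MC require $V=V^*$ and obtain the product $\max\{1,W^*\}S$. For fixed $x$ we obtain the sum $S+W^*$, and we quantify the cost of mistuning. If $m^{r-1/2}<Ck^r$, then Theorem 1 and (5) below give the bound $n/m+x+Wk^r$ instead.

### 2.3 Results for the PQTF Estimator

**Theorem 3.** On $\Omega_x$, for every $\lambda\ge Ck^r$,
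$$\Delta^2(\hat\theta_\lambda-\theta^*)\lesssim x+N(\lambda)+\lambda W^*.$$
In particular, if $W\ge W^*$ and $W>0$, then $\lambda=Ck^r+(n/W)^{1-\gamma}$ attains the bound of Theorem 1.

**Theorem 4.** Let $\theta^*$ have spacing $m$, and let $Ck^r\le\lambda\le cm^r$. With probability at least $1-e^{-x}$,
$$\Delta^2(\hat\theta_\lambda-\theta^*)\lesssim S+x+W^*x^r+N(\lambda)+n\lambda^2m^{-2r}.$$

**Remark 3.** Theorem 3 removes the logarithm and the condition $V^*\asymp1$ from MC's slow rate. In Theorem 4 the last two terms equal $n/m$ at $\lambda=m^{r-1/2}$. This removes two logarithms from MC's fast rate, as well as the conditions $r\le4$ and $V^*=O(1)$.

### 2.4 Minimax Lower Bounds

**Theorem 5.** Suppose $\underline fL<\min\{\tau,1-\tau\}$, and let constants depend on $r,\tau,\underline f,L$. Fix $W\ge0$ and any estimator $\tilde\theta$. For each statement below there is a law satisfying Assumption A and $w(\theta^*)\le W$ under which the statement has probability greater than $e^{-x}$.

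(a) $\Delta^2(\tilde\theta-\theta^*)\gtrsim x+\Phi(W)+Wk^r$.

(b) $\|\tilde\theta-\theta^*\|^2\gtrsim x+\Phi(W)+W^2k^{2r-1}$.

(c) $\Delta^2(\tilde\theta-\theta^*)\gtrsim Wx^r$, provided $x,W\ge C$. Here $\theta^*$ has at most $r$ knots and spacing $n/4$.

Part (a) matches Theorems 1 and 3. Part (c) shows that the term $W^*x^r$ in Theorems 2 and 4 is necessary. The proof also shows that no finite guarantee is possible when $x\ge Cn$.

### 2.5 Results for Squared Error Loss

**Theorem 6.** The following hold on $\Omega_x$.

(a) Let $V\ge V^*$, $R=x+\Psi(W)$ and $\delta=\hat\theta_V-\theta^*$. Then
$$\|\delta\|^2\lesssim(1+V)\Delta^2(\delta),\qquad \|\delta\|^2\lesssim R+W^{1/r}R^{2-1/r}.$$

(b) Let $Ck^r\le\lambda\le n^r$ and $\delta=\hat\theta_\lambda-\theta^*$. Then
$$\|\delta\|^2\lesssim(1+V^*)\Delta^2(\delta),\qquad\|\delta\|^2\lesssim\Delta^2(\delta)+\lambda^{2-1/r}(W^*)^2.$$

(c) For suitable constants $A_1,A_2$, let $\theta^\circ$ be the PQTF fit with $\lambda=A_1k^r$. Given any vector $\hat\theta$, set $\tilde\theta_i=\mathrm{median}\{\theta_i^\circ-A_2,\ \hat\theta_i,\ \theta^\circ_i+A_2\}$. Then
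$$\|\tilde\theta-\theta^*\|^2\lesssim\Delta^2(\hat\theta-\theta^*)+(W^*)^2k^{2r-1}.$$

**Remark 4.** When $V=O(1)$ and $\lambda\le n^r$, Theorems 1–4 therefore hold in squared loss. By (6) below, clipping $\hat\theta_V$ attains the rate of Theorem 5(b) for every $V$.

Clipping is needed even for Gaussian errors. Put $\beta=2/(4r^2-2r+1)$ and
$$T_*=\Phi(W)\kappa^\beta=n(W^2/n)^{r\beta}.$$

**Theorem 7.** Let $\tau=1/2$, let the errors $y_i-\theta^*_i$ be standard normal, and suppose $n,\kappa\ge C$. For each statement below there is a $\theta^*$ with $w(\theta^*)=W$ for which it has probability at least $1/2$.

(a) If $W\le cn$, then all CQTF and PQTF fits, for all values of their tuning parameters, satisfy $\|\hat\theta-\theta^*\|^2\gtrsim\min\{n,T_*\}$.

(b) If $W(\log n)^r\le\Phi(W)$, then $\|\hat\theta_V-\theta^*\|^2\gtrsim\Phi(W)\kappa^{1/r}$.

**Remark 5.** Take $x=1$. Theorem 6(a) matches part (b), and gives $O(1+\Phi(W))$ when $\kappa\lesssim1$. Part (a) is attained when $T_*\le cn/\log^2n$. Indeed, choosing $N(\lambda)=T_*$ gives $\lambda^{2-1/r}W^2=T_*$ and $\lambda W\le T_*$, so Theorems 3 and 6(b) apply.

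### 2.6 Unknown Radius, Many Quantiles, and Expected Loss

**Corollary 8.**

(a) Fix a constant $A\ge C$. On $\Omega_x$, every minimizer of $Q(\theta)+A\Psi(w(\theta))$ has Huber loss at most $C_A\{x+\Psi(W^*)\}$.

(b) Let Assumption A hold, with common constants, at each level in a finite set $\Lambda$ of any size. Let $(\hat\theta^\tau)_{\tau\in\Lambda}$ minimize the sum of the check losses, subject to non-crossing and to $w(\theta^\tau)\le W_\tau$, where $W_\tau\ge w(\theta^{*\tau})$. On $\Omega_x$,
$$\sum_{\tau\in\Lambda}\Delta^2(\hat\theta^\tau-\theta^{*\tau})\lesssim\sum_{\tau\in\Lambda}\{x+\Psi(W_\tau)\}.$$

(c) Suppose $\max_iE|y_i-\theta_i^*|^\alpha\le H$ for some $\alpha>0$, and let constants also depend on $\tau,\alpha,H$. For $V\ge V^*$ and $n\ge C$,
$$E\Delta^2(\hat\theta_V-\theta^*)\lesssim1+\Phi(W)+W(\log n)^r.$$
For i.i.d. errors with no finite positive moment, this expectation is infinite.

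Part (c) covers Cauchy errors, for which MC suspected that the expectation might not exist.

## 3 Proof Ideas

For an interval $B$ define
$$G_B(\theta)=\sum_{i\in B}\int_0^{\theta_i}\{1(y_i\le z)-F_i(z)\}\,dz,\qquad G=G_{[n]}.$$
This process does not involve $\tau$. The derivative of $z\mapsto\rho_\tau(y_i-z)$ is $1(y_i\le z)-\tau$ almost everywhere. Assumption A gives $\int_{\theta_i^*}^{\theta_i}(F_i-\tau)\ge c_0h(\theta_i-\theta_i^*)$. Writing $\Delta_B^2(v)=\sum_{i\in B}h(v_i)$, we obtain
$$\sum_{i\in B}\{\rho_\tau(y_i-\theta_i)-\rho_\tau(y_i-\theta_i^*)\}\ge c_0\Delta_B^2(\theta-\theta^*)-|G_B(\theta)-G_B(\theta^*)|.\tag{1}$$
The key estimate uses nothing about $y$ except independence.

**Proposition 9.** On $\Omega_x$ the following hold for all $\theta,\theta'\in\mathbb R^n$, with $w=w(\theta)+w(\theta')$. For $\eta>0$ and $k\le c_\eta n$,
$$|G(\theta)-G(\theta')|\le\eta\Delta^2(\theta-\theta')+C_\eta\{x+\Psi(w)\}.\tag{2}$$
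For $\eta\ge1$,
$$|G(\theta)-G(\theta')|\le\eta\|\theta-\theta'\|^2+C\eta^{\gamma-1}\{x+\Phi(w)\}.\tag{3}$$

To prove it, we bisect $[n]$ until both vectors are nearly polynomial on each cell. This takes about $\Phi(w)$ cells, and each contributes a constant on average. Cells of length about $k$ may consist entirely of outliers, so there we stop and use the Lipschitz property of the loss. This produces the term $wk^r$. For fast rates we also refine the partition toward the knots.

## 4 Discussion

The outlier terms in Theorem 5 use errors whose distribution varies with $i$, as the model permits. The minimax rate for a fixed i.i.d. error law can be smaller, and we have not determined it. The clipped estimator depends on the confidence level through its pilot fit. The logarithm in $S$ matches the known least squares bound for the constrained estimator, but we do not claim that it is minimax over splines.

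## Appendix A Proof of Proposition 9

### A.1 Auxiliary lemmas

We use three elementary facts. First, splitting coordinates at $|v_i|=1$ gives
$$\|v\|_{1,B}\le|B|^{1/2}\Delta_B(v)+\Delta_B^2(v).\tag{4}$$
Second, $\Phi(N(\lambda)/\lambda)=N(\lambda)$ and $at^\gamma\le t+a^{1/(1-\gamma)}$. Hence
$$a\Phi(w)\le\lambda w+a^{1/(1-\gamma)}N(\lambda)\qquad(a,w\ge0,\ \lambda>0).\tag{5}$$
Third, if $u=Wk^{r-1}\le1$, then $\Phi(W)\ge(n^{1/2}u)^\gamma\gtrsim u\log n$. Hence
$$Wk^r\lesssim x+\Phi(W)\ \text{ if }Wk^{r-1}\le1,\qquad Wk^r\le W^2k^{2r-1}\ \text{ otherwise}.\tag{6}$$

"Polynomial" always means of degree less than $r$. Let $\Pi_B$ be the orthogonal projection onto polynomials on $B$, and let $w_B(v)=\sum_{j:[j,j+r]\subset B}|(Dv)_j|$.

**Lemma 10.** For $v\in\mathbb R^B$ and $0\le t<r$,

(i) $\|\Pi_Bv\|\lesssim|B|^{-1/2}\|v\|_1$;

(ii) $\|v-\Pi_Bv\|\le|B|^{r-1/2}w_B(v)$;

(iii) $\|D^{(t)}v\|_\infty\lesssim|B|^{-t-1}\|v\|_1+|B|^{r-1-t}w_B(v)$.

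*Proof.* The case $|B|\le r$ is immediate. Otherwise, rescale $B$ to $[0,1]$. Equivalence of norms on polynomials and convergence of Riemann sums give $\|D^{(t)}p\|_\infty\lesssim|B|^{-t-1}\|p\|_1$ for polynomials $p$. In particular, unit polynomial vectors have entries $O(|B|^{-1/2})$, which proves (i).

Now let $p$ interpolate $v$ at the first $r$ points. Repeated summation gives $\|D^{(t)}(v-p)\|_\infty\le|B|^{r-1-t}w_B(v)$. This proves (ii). It also gives $\|p\|_1\le\|v\|_1+|B|^rw_B(v)$, and (iii) follows. ∎

The *dyadic intervals* are obtained by repeatedly bisecting $[n]$ as evenly as possible, down to singletons. Those at depth $d$ are disjoint, with lengths within a factor 2 of $n2^{-d}$. Let $X_B$ be the smallest number such that, for all $\theta,\theta'$,
$$|G_B(\theta)-G_B(\theta')|\le X_B\big[|B|^{-1/2}\|\theta-\theta'\|_{1,B}+|B|^{r-1/2}\{w_B(\theta)+w_B(\theta')\}\big].\tag{7}$$
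It depends only on $(y_i)_{i\in B}$. Since each summand of $G_B$ is 1-Lipschitz, $X_B\le|B|^{1/2}$.

**Lemma 11.** $E\exp(X_B^2/C)\le2$, with $C$ depending only on $r$.

*Proof.* Let
$$Z_B=\sup_{p\text{ polynomial}}\big\|\Pi_B\big(1(y_i\le p_i)-F_i(p_i)\big)_{i\in B}\big\|.$$
The sets $\{(i,z):z\le p_i\}$ form a class of VC dimension $O(r)$. For such a class, the expected supremum of a Rademacher sum over $|B|$ points is $O(|B|^{1/2})$ (van der Vaart and Wellner, 1996, Sections 2.2 and 2.6). Expand $\Pi_B$ in an orthonormal basis, whose entries are $O(|B|^{-1/2})$. Symmetrization and contraction then give $EZ_B\lesssim1$.

By Lemma 10(i), changing one observation changes $Z_B$ by $O(|B|^{-1/2})$. The bounded differences inequality shows that $Z_B$ has sub-Gaussian norm $O(1)$.

For polynomials $p,p'$, integrating along the segment between them gives
$$|G_B(p)-G_B(p')|\le Z_B\|p-p'\|.$$
Write $I^+$ for the parent of $I$. Summing over the proper descendants of $B$,
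$$G_B(\theta)-G_B(\Pi_B\theta)=\sum_I\{G_I(\Pi_I\theta)-G_I(\Pi_{I^+}\theta)\}.$$
By Lemma 10(ii), the term for $I$ is at most $Z_I|I^+|^{r-1/2}w_{I^+}(\theta)$ in absolute value. Argue likewise for $\theta'$, and bound $|G_B(\Pi_B\theta)-G_B(\Pi_B\theta')|$ using Lemma 10(i). This yields
$$X_B\lesssim\sum_{d\ge0}2^{-d(r-1/2)}\max_{I\text{ at depth }d\text{ below }B}Z_I.$$
The maximum has sub-Gaussian norm $O(\sqrt{d+1})$, so the series converges in that norm. ∎

Let $\Omega_x$ be the event that every partition $\mathcal P$ of $[n]$ into dyadic intervals satisfies
$$\sum_{B\in\mathcal P}X_B^2\le C(|\mathcal P|+x).\tag{8}$$
There are at most $4^M$ such partitions with $M$ cells, and within each the $X_B$ are independent. Lemma 11 and a union bound give
$$\mathrm{pr}(\Omega_x^c)\le\sum_{M\ge1}8^Me^{-3M-x-1}\le e^{-x}/2.$$
Every dyadic interval belongs to a partition with $O(\log n)$ cells. Thus $\max_BX_B^2\lesssim k$ on $\Omega_x$.

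### A.2 Proof of the proposition

Put $\delta=\theta-\theta'$ and $v_B=|B|^{r-1/2}\{w_B(\theta)+w_B(\theta')\}$. The number of dyadic $B$ with $v_B>a$ is at most a constant times
$$\sum_{d\ge0}\min\{2^d,\ (n2^{-d})^{r-1/2}w/a\}\lesssim a^{-\gamma}\Phi(w).\tag{9}$$

For (3), start from $[n]$ and bisect whenever $v_B>1/\eta$. This gives $M\lesssim1+\eta^\gamma\Phi(w)$ cells. By (7) and (8),
$$|G(\theta)-G(\theta')|\le C(M+x)^{1/2}\big(\|\delta\|+M^{1/2}/\eta\big)\le\eta\|\delta\|^2+C(M+x)/\eta.$$

For (2), choose an even integer $K\le C_\eta k\le n$ such that $X_B\le\eta|B|^{1/2}/2$ whenever $|B|\ge K/2$. Bisect whenever $|B|>K$ and $v_B>1$. There are $O(1+\Phi(w))$ cells, each of length at least $K/2$. On each cell, (4) gives
$$X_B|B|^{-1/2}\|\delta\|_{1,B}\le\eta\Delta_B^2(\delta)+X_B^2/(2\eta).$$
If $|B|>K$, then $X_Bv_B\le1+X_B^2$. If $|B|\le K$, then $X_Bv_B\le K^r\{w_B(\theta)+w_B(\theta')\}$. Sum (7) over the cells and apply (8). ∎

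## Appendix B Proofs of Theorems 1 and 3 and Corollary 8

The function $\Psi$ is subadditive. So (1) and (2), with $\eta=c_0/2$, show that on $\Omega_x$, for all $\theta$,
$$Q(\theta)-Q(\theta^*)\ge\tfrac{c_0}2\Delta^2(\theta-\theta^*)-C_1\{x+\Psi(w(\theta))+\Psi(W^*)\}.\tag{10}$$

**Theorem 1.** At $\theta=\hat\theta_V$ the left side is nonpositive and $w(\theta)\le W$. ∎

**Theorem 3.** At $\theta=\hat\theta_\lambda$ the left side is at most $\lambda W^*-\lambda w(\theta)$. For $\lambda\ge2C_1k^r$, (5) gives $C_1\Psi(w)\le\lambda w+CN(\lambda)$. Apply this to $w(\theta)$ and to $W^*$. ∎

**Corollary 8.** For (a), the left side of (10) is at most $A\Psi(W^*)-A\Psi(w(\theta))$, and we take $A\ge C_1$. For (b), the true quantile vectors are feasible, so it suffices to sum (10) over $\tau$.

For (c), take $x_0=cn/2$. Integrating Theorem 1 over $x\le x_0$ gives the required bound for the expectation restricted to $\Omega_{x_0}$.

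For the complement, write $\delta=\hat\theta_V-\theta^*$, $\epsilon_i=y_i-\theta_i^*$ and $\tau_0=\min\{\tau,1-\tau\}$. For a small constant $a$, let $U$ be the $\lceil an\rceil$th largest $|\epsilon_i|$. The increment $\rho_\tau(\epsilon_i-\delta_i)-\rho_\tau(\epsilon_i)$ is at least $\tau_0|\delta_i|-|\epsilon_i|$, and also at least $-|\delta_i|$. Hence
$$0\ge Q(\hat\theta_V)-Q(\theta^*)\ge\tau_0\|\delta\|_1-nU-2an\|\delta\|_\infty.$$
Lemma 10(iii) gives $n\|\delta\|_\infty\lesssim\|\delta\|_1+nV$. For small $a$ we conclude that $\Delta^2(\delta)\le\|\delta\|_1\lesssim n(U+V)$.

Since $\mathrm{pr}(U>u)\le2^n(Hu^{-\alpha})^{an}$ whenever $Hu^{-\alpha}\le1$, we have $EU^2\lesssim1$ for large $n$. By Cauchy–Schwarz, the complement contributes at most $Cn(1+V)e^{-x_0/2}\lesssim1+W$.

Conversely, suppose every $\epsilon_i$ exceeds $u\ge1$. Then some $\delta_i$ exceeds $u$, since otherwise adding a small constant to the fit would decrease $Q$. Thus $\mathrm{pr}\{\Delta^2(\delta)>u\}\ge\mathrm{pr}(\epsilon_1>u)^n$, and likewise for the lower tail. A finite expectation therefore forces $\mathrm{pr}(|\epsilon_1|>u)=O(u^{-1/n})$. ∎

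## Appendix C Proofs of Theorems 2 and 4

Both theorems' hypotheses imply $m\ge Ck$. Write $\delta=\theta-\theta^*$.

**Outline.** Steps 1 and 2 control the local variation of $\theta$ by its error and a nonnegative slack $\zeta$. Steps 3–5 prove a version of (2) with $\zeta$ in place of $w$. Step 6 controls $\zeta$ by optimality.

**Step 1: An interpolating vector.** Fix a smooth nondecreasing function $\chi$ that equals 0 near 0 and 1 near 1. On $[j_l,j_{l+1}]$ set
$$q_j=\sigma_l+(\sigma_{l+1}-\sigma_l)\,\chi\Big(\frac{j-j_l}{j_{l+1}-j_l}\Big),$$
and put $q=0$ outside $[j_0,j_{s+1}]$. The spacing condition gives $|q_{j+1}-q_j|\lesssim1/m$ and $\|D^\top q\|_\infty\lesssim m^{-r}$.

Define $\zeta_j=|(D\theta)_j|-q_j(D\theta)_j\ge0$, $\zeta(I)=\sum_{j\in I}\zeta_j$ and $\zeta=\sum_j\zeta_j$. Since $\langle q,D\theta^*\rangle=W^*$, we have
$$|\zeta-\{w(\theta)-W^*\}|=|\langle D^\top q,\delta\rangle|\le z:=Cm^{-r}\{n^{1/2}\Delta(\delta)+\Delta^2(\delta)\}.\tag{11}$$

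**Step 2: Local variation.** Let $B'$ and $B''$ be the sets of integers within distance $|B|$ and $2|B|$ of $B$. Sums over these sets include only valid indices. We claim that if $2r\le|B|\le c_2m$, for a small $c_2$ depending only on $r$, then
$$w_B(\theta)\lesssim|B|^{-r}\|\delta\|_{1,B'}+\zeta(B')+\sum_{j\in B'}|(D\theta^*)_j|.\tag{12}$$

The oscillation of $q$ on $B'$ is at most $1/2$. If $B'\not\subset[n]$, then $|q|\le1/2$ on $B'$, so $|(D\theta)_j|\le2\zeta_j$ there and (12) follows.

Otherwise we may assume by symmetry that $q\ge-1/2$ on $B'$. Then $|(D\theta)_j|\le(D\theta)_j+4\zeta_j$ there. Take a smooth cutoff $0\le\varphi\le1$ that equals 1 on $B$ and vanishes at distance $|B|/2$ or more from $B$. The vector $D^\top\varphi$ is supported in $B'$ and has entries $O(|B|^{-r})$. Thus
$$w_B(\theta)\le\langle D^\top\varphi,\delta\rangle+\langle\varphi,D\theta^*\rangle+4\zeta(B'),$$
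which proves (12).

**Step 3: A random scale at each knot.** Fix a small $\varepsilon>0$, and call $I$ *good* if $X_I\le\varepsilon|I|^{1/2}$. For a knot $j$, consider the dyadic $B$ with $j\in B''$ that have a child which is not good. Let $K_j$ be the maximum of $4r$ and the lengths of these intervals.

At each depth only $O(1)$ intervals satisfy $j\in B''$. Lemma 11 therefore gives $\mathrm{pr}(K_j>u)\le C_\varepsilon e^{-c_\varepsilon u}$, so the $L_x$ norm of $K_j^r$ is at most $C_\varepsilon x^r$. By Minkowski's and Markov's inequalities, with probability at least $1-e^{-x}/2$,
$$\sum_jK_j^r|(D\theta^*)_j|\le C_\varepsilon W^*x^r.\tag{13}$$
We work on the intersection of this event with $\Omega_x$.

**Step 4: The partition.** Choose an even integer $K$ with $4r\le K\le C_\varepsilon k\le c_2m$ such that all dyadic intervals of length at least $K/2$ are good. Starting from $[n]$, bisect $B$ whenever one of the following holds:

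1. $|B|>c_2m$;
2. $B''$ contains a knot $j$ with $K_j<|B|$;
3. $|B|>K$ and $|B|^{r-1/2}\zeta(B'')>1$.

Each resulting cell is good and has length in $[2r,c_2m]$.

Rule 1 applies $O(n/m)$ times. Rule 2 applies $O(\min\{2^d,s\})$ times at depth $d$. Rule 3 applies $O(\Phi(\zeta))$ times, as in (9). So there are $O(S+\Phi(\zeta))$ cells.

The enlarged cells $B'$ have bounded overlap. To see this, suppose that cells $I$ and $B$ satisfy $I'\cap B'\ne\emptyset$ and $|I|\le|B|/15$. The parent $P$ of $I$ has $|P|\le3|I|$, so $P''\subset B''$. The rule that split $P$ would then also split $B$, a contradiction. Cells whose enlargements share a point thus have comparable lengths, and there are boundedly many of them.

**Step 5: Summation.** By (7) and (12), each cell satisfies
$$|G_B(\theta)-G_B(\theta^*)|\lesssim X_B\Big\{|B|^{-1/2}\|\delta\|_{1,B'}+|B|^{r-1/2}\zeta(B')+|B|^{r-1/2}\sum_{j\in B'}|(D\theta^*)_j|\Big\}.$$
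We bound the three terms in turn.

- The first is $O(\varepsilon\Delta_{B'}^2(\delta)+X_B^2/\varepsilon)$, by (4) and goodness.
- The second is at most $X_B$ if $|B|>K$, because rule 3 fails. Otherwise it is at most $K^r\zeta(B')$.
- The third is at most $\sum_{j\in B'}K_j^r|(D\theta^*)_j|$, because rule 2 fails.

Sum over the cells using bounded overlap, (8) and (13). The coefficient of $\Delta^2(\delta)$ is $C\varepsilon$, with $C$ depending only on $r$. Taking $\varepsilon$ small and applying (1) gives, for all $\theta$,
$$Q(\theta)-Q(\theta^*)\ge\tfrac{c_0}2\Delta^2(\delta)-C\{S+x+W^*x^r+\Psi(\zeta)\}.\tag{14}$$

**Step 6: Conclusion.** For $\theta=\hat\theta_V$, the left side of (14) is nonpositive, and $\zeta\le W-W^*+z$ by (11). Apply (5) with $\lambda=m^{r-1/2}\ge k^r$. Since $m$ is large,
$$C\Psi(z)\le2Cm^{r-1/2}z+Cn/m\le\tfrac{c_0}4\Delta^2(\delta)+C'n/m.$$
Subadditivity of $\Psi$ now gives Theorem 2.

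For $\theta=\hat\theta_\lambda$, the left side of (14) is at most $\lambda(z-\zeta)$. By (5) and $\lambda\ge Ck^r$, the term $C\Psi(\zeta)$ is at most $\lambda\zeta+C'N(\lambda)$. Since $\lambda\le cm^r$,
$$\lambda z\le\tfrac{c_0}4\Delta^2(\delta)+Cn\lambda^2m^{-2r}.$$
Theorem 4 follows. ∎

## Appendix D Proof of Theorem 5

A *bump of width* $\ell$ is a vector $\varphi$ supported on $\ell$ consecutive points, with $0\le\varphi\le1$, equal to 1 on at least $\ell/4$ points, and with $w(\varphi)\lesssim\ell^{1-r}$. One is obtained for every $\ell$ by sampling a fixed smooth function.

**Step 1: Error distributions.** Choose $f'>\underline f$ with $f'L<\tau_0=\min\{\tau,1-\tau\}$. Let $f_0$ be a continuous density with $\tau$-quantile zero that equals $f'$ on $[-L,L]$ and has exponential tails. Its logarithm is Lipschitz. So the shifts $f_b=f_0(\cdot-b)$ satisfy $\chi^2(f_b,f_0)\lesssim b^2$ for $|b|\le1$.

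With $\varepsilon=1-\underline f/f'$, put
$$\nu_b=(1-\varepsilon)f_0+\varepsilon\tau_0f_b+\text{atoms at }\pm1.$$
The atoms can be chosen so that $\nu_b$ has mass $\tau$ on $(-\infty,0]$ and mass $1-\tau$ on $(0,\infty)$. Then $\nu_b$ satisfies Assumption A with quantile $0$, and $f_b$ satisfies it with quantile $b$. Moreover, $\nu_b\ge\pi f_b$, where $\pi=\varepsilon\tau_0$.

**Step 2: Testing.** Let $\mathcal L$ be either loss, so that $\mathcal L(u+v)\le4\mathcal L(u)+4\mathcal L(v)$. Consider laws $P_0,\dots,P_M$ whose quantile vectors satisfy $\mathcal L(\theta^a-\theta^0)\ge\varrho$ for $a\ge1$. Let $\bar P$ be the average of $P_1,\dots,P_M$.

Suppose that an estimator has loss below $\varrho/8$ with probability at least $1-e^{-x}$ under each law. The event $\{\mathcal L(\tilde\theta-\theta^0)\ge\varrho/8\}$ then has $P_0$-probability at most $e^{-x}$ and $\bar P$-probability at least $1-e^{-x}$. By Cauchy–Schwarz,
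$$E_0(d\bar P/dP_0)^2\ge e^x(1-e^{-x})^2\ge1+e^x/40.\tag{15}$$
It suffices to violate (15).

**Step 3: The term $x$.** Use errors $f_0$ and the constant signals $0$ and $a=c\sqrt{x/n}$. The left side of (15) is at most $e^{Cna^2}\le e^{x/100}$, and the separation is $c^2x$ in both losses.

**Step 4: The outlier terms.** Take $\ell=\lfloor ck\rfloor$ with $\pi^{-\ell}\le e^{k/2}$. Place bumps $\varphi^1,\dots,\varphi^M$ on $M=\lfloor n/\ell\rfloor$ disjoint blocks of length $\ell$. Put $\theta^a=cW\ell^{r-1}\varphi^a$, so that $w(\theta^a)\le W$, and let $b=\sum_a\theta^a$.

Under $P_0$ let $y_i\sim\nu_{b_i}$, so that the quantile vector is zero. To define $P_a$, replace $\nu_{b_i}$ by $f_{b_i}$ on block $a$. Its quantile vector is $\theta^a$.

Under $P_0$ the likelihood ratios are independent, have mean one, and are at most $\pi^{-\ell}$. Hence
$$E_0(d\bar P/dP_0)^2\le1+\pi^{-\ell}/M\le1+2ke^{-k/2}e^x.$$
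The assumption $k\le cn$ forces $n$, and hence $k$, to be large. So (15) fails.

The separation has order $W^2k^{2r-1}$ in squared loss. In Huber loss it has order $Wk^r$ when $Wk^{r-1}\ge1$. In the remaining case, (6) shows that $Wk^r$ is dominated by the other two terms.

**Step 5: The term $\Phi(W)$.** If $\Phi(W)\le C$ or $W\ge n$, this term is dominated by the others. Otherwise take $M=\lfloor c\Phi(W)\rfloor$ blocks of length $\ell=\lfloor n/M\rfloor$. Use errors $f_0$ and signals
$$a\ell^{-1/2}\sum_j\omega_j\varphi^j,\qquad\omega\in\{0,1\}^M,$$
where $a$ is a small constant. Their variation is $O(M^{r+1/2}n^{1/2-r})$, which is at most $W$.

The Varshamov–Gilbert bound supplies $e^{M/8}$ such signals with pairwise loss at least $ca^2M$. Their Kullback–Leibler divergences are $O(a^2M)$. Fano's inequality gives loss of order $M$ with probability at least $1/2>e^{-x}$. This completes (a) and (b).

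**Step 6: Splines.** Take $\ell=\lfloor cx\rfloor$ with $\pi^{-r\ell}<e^x/40$. Let $\psi$ be the $r$-fold convolution of the indicator of $\ell$ consecutive points, placed at the center of $[n]$. Then $\|\psi\|_1=\ell^r$, and $\psi$ has at most $r\ell$ nonzero entries. The vector $D\psi$ has $r+1$ nonzero entries, and its positive and negative parts each have mass $2^{r-1}$.

Put $b=2^{1-r}W\psi$. Choose $\theta^0$ with $D\theta^0=(Db)^-$, and let $\theta^1=\theta^0+b$, so that $D\theta^1=(Db)^+$. Both vectors have variation $W$, at most $r$ knots, and spacing $n/4$.

On the support of $b$, let $y_i-\theta_i^0$ have law $\nu_{b_i}$ under $P_0$ and $f_{b_i}$ under $P_1$. Elsewhere use $f_0$. The likelihood ratio is at most $\pi^{-r\ell}$, so (15) fails. Finally, $\Delta^2(b)\ge\|b\|_1-r\ell\gtrsim Wx^r$, which proves (c).

Using $\nu_b$ and $f_b$ on all $n$ coordinates, with an arbitrarily large constant $b$, violates (15) whenever $x\ge Cn$. This proves the claim made after the theorem. ∎

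## Appendix E Proof of Theorem 6

**Part (a).** We have $\|\delta\|^2\le\max\{1,\|\delta\|_\infty\}\Delta^2(\delta)$. Lemma 10(iii) and Theorem 1 give
$$\|\delta\|_\infty\lesssim1+R/\ell+\ell^{r-1}W\qquad(1\le\ell\le n).$$
Taking $\ell=n$ gives $\|\delta\|_\infty\lesssim1+V$, which is the first claim. If $R\le Wn^r$, take $\ell=\lceil(R/W)^{1/r}\rceil$. Otherwise $V\le W^{1/r}R^{1-1/r}$. In both cases $\|\delta\|_\infty\lesssim1+W^{1/r}R^{1-1/r}$.

**Part (b).** Write $\hat\theta=\hat\theta_\lambda$, $\ell=\lambda^{1/r}/10$ and $\Gamma_i=\rho_\tau(y_i-\hat\theta_i)-\rho_\tau(y_i-\theta_i^*)$. Take a dyadic partition with cell lengths in $[\ell/4,2\ell]$. Since $\ell\ge Ck$, its cells satisfy $X_B\le c_0|B|^{1/2}/2$. By (1), (7) and $h(u)\ge|u|-1$,
$$\sum_{i\in B}\Gamma_i\ge\tfrac{c_0}2\|\delta\|_{1,B}-c_0|B|-\tfrac\lambda5\{w_B(\hat\theta)+w_B(\theta^*)\}.\tag{16}$$

Fix $i_0$ and a small constant $a$, and put
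$$\varphi_i=\{1+a^2(i-i_0)^2/\ell^2\}^{-1}.$$
Then $|(D^{(t)}\varphi)_j|\lesssim(a/\ell)^t\varphi_j$ for $t\le r$, and $\varphi$ varies by a factor $1+O(a)$ over distances $O(\ell)$. Products of vectors below are coordinatewise.

Compare the objective at $\hat\theta$ with its value at $\hat\theta-\varphi\delta$. Convexity gives
$$\sum_i\varphi_i\Gamma_i+\lambda\|\varphi D\hat\theta\|_1\le\lambda\|\varphi D\theta^*\|_1+\lambda\|\mathcal E\|_1,\tag{17}$$
where, by the discrete Leibniz rule,
$$\mathcal E_j=(D(\varphi\delta))_j-\varphi_j(D\delta)_j=\sum_{t=1}^r\binom rt(D^{(t)}\varphi)_j\,(D^{(r-t)}\delta)_{j+t}.$$
Apply Lemma 10(iii) on an interval $I_j\supset[j,j+r]$ of length $\lceil\ell\rceil$. It gives
$$|\mathcal E_j|\lesssim a\varphi_j\{\ell^{-r-1}\|\delta\|_{1,I_j}+\ell^{-1}w_{I_j}(\delta)\}.$$
Each index lies in $O(\ell)$ of these intervals, so
$$\lambda\|\mathcal E\|_1\lesssim a(\|\varphi\delta\|_1+\lambda\|\varphi D\delta\|_1).$$

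Next multiply (16) by $\min_B\varphi$ and sum over the cells. Since $|\Gamma_i|\le|\delta_i|$,
$$\sum_i\varphi_i\Gamma_i\ge\big(\tfrac{c_0}2-Ca\big)\|\varphi\delta\|_1-C\ell/a-\tfrac\lambda5(\|\varphi D\hat\theta\|_1+\|\varphi D\theta^*\|_1).$$
For small $a$, (17) now yields
$$\|\varphi\delta\|_1+\lambda\|\varphi D\hat\theta\|_1\lesssim\ell+\lambda\|\varphi D\theta^*\|_1.$$
A further application of Lemma 10(iii), on an interval of length $\lceil\ell\rceil$ containing $i_0$, gives
$$|\delta_{i_0}|\le C_2+\mu_{i_0},\qquad\mu_{i_0}:=C\ell^{r-1}\sum_j\frac{|(D\theta^*)_j|}{1+a^2(j-i_0)^2/\ell^2}.\tag{18}$$

We have $\|\mu\|_\infty\lesssim V^*$, which proves the first claim. Minkowski's inequality gives $\|\mu\|^2\lesssim\ell^{2r-1}(W^*)^2$. By (18), $\delta_i^2\lesssim h(\delta_i)+\mu_i^2$, which proves the second.

**Part (c).** Apply (18) to $\theta^\circ$ and take $A_2=2C_2$. If $\mu_i\le C_2$, the clipping interval contains $\theta_i^*$, so
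$$|\tilde\theta_i-\theta_i^*|\le\min\{|\hat\theta_i-\theta_i^*|,4C_2\}.$$
Otherwise $|\tilde\theta_i-\theta_i^*|\le4\mu_i$. Square and sum. ∎

## Appendix F Proof of Theorem 7

By linear programming duality, every CQTF fit is a PQTF fit for some $\lambda\ge0$. Write $\Phi=\Phi(W)$. Note that $\kappa\ge1$ implies $\Phi\ge1$.

For an integer $1\le b\le n/10$, choose $\theta^*$ with $D\theta^*=(W/2)(e_j-e_{j+b})$, where $j=\lfloor n/2\rfloor$ and the $e_j$ are the standard basis vectors. Let $\delta=\hat\theta_\lambda-\theta^*$.

**Step 1: Large penalties merge the two knots.** We show that, for any data,
$$\lambda\ge C_3b^r\quad\Longrightarrow\quad\|\delta\|^2\gtrsim W^2b^{2r-1}.\tag{19}$$
The optimality conditions give $u\in[-1,1]^{n-r}$ with $\|D^\top u\|_\infty\le1/\lambda$, equal to the sign of $D\hat\theta_\lambda$ on its support. Extend $u$ by zero. Then $|u_{i+1}-u_i|\lesssim\lambda^{-1/r}$. This is immediate for $r=1$. For $r\ge2$ it follows from Lemma 10(iii), with $t=1$, on intervals of length about $\lambda^{1/r}$.

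For large $C_3$, the vector $D\hat\theta_\lambda$ therefore has a single sign on $[j-b,j+2b]$. Suppose it is nonnegative. Take a smooth cutoff $\varphi\ge0$ that equals 1 at $j+b$ and vanishes at distance $b$ or more from that point. Then $\langle D^\top\varphi,\delta\rangle\ge W/2$ and $\|D^\top\varphi\|\lesssim b^{1/2-r}$, which gives (19). For the other sign, center the cutoff at $j$.

**Step 2: Noise can be fitted.** We show that, with probability at least $0.9$, for every $w$ with $C\le\Phi(w)\le n$ there is a vector $g$ such that
$$w(g)\le w,\qquad Q(\theta^*+g)-Q(\theta^*)\le-c\,\Phi(w).\tag{20}$$
Take $M$ disjoint bumps of width $\ell=\lfloor n/M\rfloor$. On each block, add whichever of $\pm a\ell^{-1/2}\varphi$ gives the smaller loss. With $\epsilon_i=y_i-\theta_i^*$,
$$\tfrac12|\epsilon_i-t|-\tfrac12|\epsilon_i|\le-\tfrac t2\,\mathrm{sign}(\epsilon_i)+|t|\,1(|\epsilon_i|\le|t|).$$
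By Khintchine's inequality, the expected change on each block is at most $-ca+Ca^2$. This is negative for a small constant $a$.

Changing one observation alters the total change by at most $2a\ell^{-1/2}$. The total is therefore at most $-cM$ with probability at least $1-e^{-cM}$. Take a union bound over $M\ge C$. Since $\Phi(w(g))\lesssim M$, choosing $M=\lfloor c\Phi(w)\rfloor$ proves (20).

We work on the intersection of this event with $\Omega_1$, which has probability greater than $1/2$.

**Step 3: Part (a).** Put $T=\min\{n,T_*\}$ and $b=\lceil(n/T)^{1-1/(2r)}\rceil$. Then $b\le n/10$ for large $n$, and $W^2b^{2r-1}\ge T$. So (19) handles $\lambda\ge C_3b^r$.

For smaller $\lambda$, put $\lambda'=\max\{\lambda,1\}$ and $N=N(\lambda')$. Then $n\ge N\gtrsim T$. By the hypotheses, $N/\Phi$ exceeds any prescribed constant.

Apply (20) with $w=aN/\lambda'$, for which $\Phi(w)=a^\gamma N$. For a small constant $a$, optimality gives
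$$Q(\hat\theta_\lambda)-Q(\theta^*)+\lambda w(\hat\theta_\lambda)\le-(ca^\gamma-a)N+\lambda W=:-c_1N+\lambda W,$$
with $c_1>0$. Also $\lambda W\le N(\Phi/N)^{1/\gamma}\le c_1N/4$.

If $\lambda\le1$, then $N=n$ and the left side is at least $-n^{1/2}\|\delta\|$. Hence $\|\delta\|^2\gtrsim n$.

If $\lambda>1$, then (1), (3) and (5) bound the left side below by
$$-\eta\|\delta\|^2-\lambda W-C\eta^{\gamma-1}N.$$
Taking $\eta$ to be a large constant gives $\|\delta\|^2\gtrsim N\gtrsim T$.

**Step 4: Part (b).** Take $b=\lfloor c(\Phi/W)^{1/r}\rfloor$. The hypotheses give $1\le b\le n/10$. Let $\lambda$ be a multiplier for $\hat\theta_V$.

By (10), $Q(\hat\theta_V)-Q(\theta^*)\ge-C\Phi$. Apply (20) with $w=AW$ for a large constant $A$, and compare penalized objectives:
$$-C\Phi\le-cA^\gamma\Phi+\lambda(A+1)W.$$
Thus $\lambda\gtrsim\Phi/W$, so $\lambda\ge C_3b^r$ when the constant in $b$ is small. Now (19) gives
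$$\|\delta\|^2\gtrsim W^{1/r}\Phi^{2-1/r}=\Phi\kappa^{1/r}.\qquad∎$$

## References

- Birman, M. Sh. and Solomjak, M. Z. (1967). Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. *Mat. Sbornik*.
- Chatterjee, S. and Goswami, S. (2021). Adaptive estimation of multivariate piecewise polynomials and bounded variation functions by optimal decision trees. *Ann. Statist.*
- Chen, M., Gao, C. and Ren, Z. (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. *Ann. Statist.*
- Ghoshal, D. and Chatterjee, S. (2026). An exact pointwise characterization for total variation denoising in quantile regression. arXiv:2605.01237.
- Guntuboyina, A., Lieu, D., Chatterjee, S. and Sen, B. (2020). Adaptive risk bounds in univariate total variation denoising and trend filtering. *Ann. Statist.*
- Madrid Padilla, O. H. and Chatterjee, S. (2022). Risk bounds for quantile trend filtering. *Biometrika*; arXiv:2007.07472.
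- Madrid Padilla, O. H. and Chatterjee, S. (2024). Quantile regression by dyadic CART. *Electron. J. Statist.*
- Mammen, E. and van de Geer, S. (1997). Locally adaptive regression splines. *Ann. Statist.*
- Ortelli, F. and van de Geer, S. (2021). Prediction bounds for higher order total variation regularized least squares. *Ann. Statist.*
- Tibshirani, R. J. (2014). Adaptive piecewise polynomial estimation via trend filtering. *Ann. Statist.*
- van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.
- Zhang, T. and Chatterjee, S. (2023). Element-wise estimation error of generalized fused lasso. arXiv:2203.04369.
- Zhang, Z., Ritscher, K. and Madrid Padilla, O. H. (2023). Quantile additive trend filtering. arXiv:2310.11711.
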